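\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\mb}{\mathbf}
\newcommand{\Sg}{\bm{\Sigma}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}

\begin{document}

\title{Secrecy Capacity of Spatially Sparse Massive MIMO Channels: A Square-Root Law via Power-Profile Keying}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the secrecy capacity of spatially sparse massive multiple-input multiple-output (MIMO) channels whose transmitter knows only the channel statistics. The transmitter has $N_t$ antennas, the legitimate user has $M_r$ radio-frequency (RF) chains, and a noiseless eavesdropper has $M_e$. Gaussian signalling with artificial noise fails once $M_e$ exceeds a constant multiple of $M_r$. We show that the true threshold is of order $\sqrt{N_tM_r}$. It is reached by sending only noise, and encoding the message in the way its power is divided among angular clusters. A converse over all inputs shows that this scheme is asymptotically optimal, although it uses no channel estimate at the legitimate user. For fixed $M_r$ we find the exact limit of the secrecy capacity as a function of $M_e/\sqrt{N_t}$. For slowly growing $M_r$ and a common angular profile at all receive chains, we obtain an explicit limit with a sharp threshold at $M_e=\chi\sqrt{N_tM_r}$, where $\chi$ measures the sparsity. When each chain sees its own cluster, the secrecy capacity is linear in $M_r$ throughout $M_r\ll M_e\ll\sqrt{N_tM_r}$, a range in which Gaussian signalling achieves nothing.
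\end{abstract}

\section{Introduction}

Physical layer security protects a message through the difference between the channels of a legitimate user and an eavesdropper. Wyner \cite{Wyner} and Csisz\'ar and K\"orner \cite{CK} expressed the largest secure rate as an optimization over input distributions. For a fixed and known MIMO channel, a Gaussian input solves this problem \cite{KW}, \cite{OH}. When the eavesdropper's channel is unknown, the usual remedy is to add artificial noise (AN) \cite{GN}. The number of eavesdropper antennas that AN can withstand has been studied, e.g., in \cite{Zhu}, \cite{Niu}, for transmitters that track the instantaneous legitimate channel.

Much less is known if the transmitter has only statistical channel state information (CSI). The secrecy capacity has been found when the two channels are ordered \cite{Lin}, \cite{Leroy}. Without an ordering, non-Gaussian inputs can help even with a single antenna \cite{LYT}. Work on large correlated arrays has therefore concentrated on the rates that Gaussian inputs achieve \cite{Girnyk}, \cite{Wu}.

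Millimeter-wave channels are an important unordered case, because they are sparse in the angle domain and different receivers have different dominant angles. Xu, Xu, Ng, and Swindlehurst \cite{Xu} proposed to send Gaussian data on the user's dominant beams and AN on the nondominant ones. They quantified the gain from sparsity against a powerful noiseless eavesdropper and likened the sparsity to a secret key. Their high-SNR rate is zero once $M_e$ exceeds a sparsity-dependent multiple of $M_r$. This leaves open what the secrecy capacity of the sparse channel is, and how strong an eavesdropper must be to remove the benefit of sparsity.

We answer both questions in the large-array regime $M_r\ll M_e\ll N_t$, at bounded signal-to-noise ratio (SNR). The results are the following.

1) For every variance profile of the legitimate channel, the secrecy capacity per receive chain vanishes if $M_e\gg\sqrt{N_tM_r}$ (Theorem~\ref{th1}).

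2) For clustered profiles, we reduce the problem to a wiretap channel whose input is the vector of cluster powers (Theorem~\ref{th2}). For fixed $M_r$, this gives the exact limit of the secrecy capacity. Unless the two angular profiles are proportional, the capacity vanishes if and only if $M_e/\sqrt{N_t}\to\infty$. For $M_e\ll\sqrt{N_t}$, the limit is the user's \emph{noncoherent} capacity given the energy seen by the eavesdropper (Corollary~\ref{cor1}).

3) For growing $M_r$, we locate the sharp threshold $M_e=\chi\sqrt{N_tM_r}$ and find the sparsity that maximizes it (Theorem~\ref{th3} and Lemma~\ref{lemopt}). We also determine the capacity of a sparse channel on which it is linear in $M_r$ while Gaussian signalling has rate zero (Corollary~\ref{cor2}).

Several ingredients come from elsewhere. Signalling through the variance of noise is known as noise modulation \cite{Basar}. In statistics, about $\sqrt{N}$ Gaussian measurements are known to be necessary and sufficient for estimating the signal energy in an $N$-dimensional regression \cite{ITV}, \cite{Dicker}, \cite{VG}, and our eavesdropper uses a quadratic statistic of the same kind. The converse uses the weakening of posterior correlations by extra observations \cite{Montanari}, centered measurements \cite{RP}, conditional central limit theorems \cite{Reeves}, and Wasserstein continuity of entropy \cite{PW}.

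Section~II describes the channel and the scheme. Section~III characterizes the secrecy capacity, and Section~IV examines its dependence on sparsity. Section~V gives numerical values and Section~VI concludes. The longer proofs are in the appendices.

\emph{Notation}: Information is measured in nats. We write $h$ for differential entropy, $D$ for relative entropy, $\|\cdot\|_F$ for the Frobenius norm, and $[x]^+=\max\{x,0\}$. The variable $\Gamma_n$ is an average of $n$ independent unit-mean exponentials. Constants $c_K$, and those hidden in $\lesssim$, depend only on the parameter $K$ introduced below.

\section{System Model}

\subsection{Channel Model}

The transmitter (Alice) sends $\mb x\in\mathbb C^{N_t}$, written in the beam domain \cite{Sayeed}, with $\E\|\mb x\|^2\le P$. The RF chains of the legitimate user (Bob) and the eavesdropper (Eve) output
\begin{align}
\mb y=\mb G\mb x+\mb n\in\mathbb C^{M_r},\qquad \mb z=\mb H\mb x\in\mathbb C^{M_e},
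\end{align}
where $\mb n\sim\CN(\mb 0,\mb I)$, $\mb G(i,j)\sim\CN(0,a_{ij})$, and $\mb H(i,j)\sim\CN(0,b_j)$ with $0<b_j\le1$. These variables are independent of one another and across channel uses. Everyone knows the variances, and the receivers also know the channel matrices. The secrecy capacity is
\begin{align}
C_S=\sup\ \big\{I(V;\mb y|\mb G,Q)-I(V;\mb z|\mb H,Q)\big\},\label{Cs}
\end{align}
where $(Q,V,\mb x)$ is independent of $(\mb G,\mb H,\mb n)$ and meets the power constraint \cite{CK}, \cite{BL}. The time-sharing variable $Q$ is included because of that constraint \cite{Sreekumar}. We allow every input, so our upper bounds also apply to any hybrid precoder.

Define
\begin{align}
\alpha_{ij}\triangleq a_{ij}/b_j,\qquad A\triangleq\max_j\sum_{i}\alpha_{ij}.
\end{align}
Throughout, we assume a bounded SNR per chain: $0<AP\le KM_r$ for a constant $K\ge1$.

Our main example is the \emph{two-level model} of \cite{Xu}. Bob has a set $\mathcal U$ of $\rho N_t$ dominant beams, $0<\rho<1$, with $a_{ij}=1$ for $j\in\mathcal U$ and $a_{ij}=\eta\in(0,1)$ otherwise. A \emph{sparse Eve} has $b_j=1$ on a set $\mathcal E$ and $b_j=\eta$ elsewhere, where $|\mathcal E|=\rho N_t$ and $|\mathcal U\cap\mathcal E|=\rho^2N_t$. We also consider an \emph{isotropic Eve}, with $b_j=1$ for all $j$. In both cases $A\le M_r/\eta$.

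The proofs use \emph{normalized coordinates}, in which $x_j$ is replaced by $\sqrt{b_j}\,x_j$. Then $\mb H$ has $\CN(0,1)$ entries, and row $i$ of $\mb G$ has covariance $\Sg_i=\mathrm{diag}(\alpha_{i1},\dots,\alpha_{iN_t})$, with $\sum_i\Sg_i\preceq A\mb I$. The transmitted power becomes $\sum_j|x_j|^2/b_j$, which is at least $\|\mb x\|^2$.

\subsection{Secure Transmission by Power-Profile Keying}

Suppose that the beams fall into $N_c$ clusters of sizes $L_1,\dots,L_{N_c}$, and that the variances take common values $a_{il}$ and $b_l$ on cluster $l$. Put $L_{\min}=\min_lL_l$, and write $\mb x_l$ for the part of $\mb x$ in cluster $l$. The two-level model has four clusters with a sparse Eve and two with an isotropic Eve.

In \emph{power-profile keying}, a code symbol is a vector $\mb p\in[0,\infty)^{N_c}$ with $\E\sum_lp_l\le P$. Alice radiates fresh noise $\CN(\mb 0,(p_l/L_l)\mb I)$ on cluster $l$, and Bob ignores $\mb G$. Set
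\begin{align}
\theta_i=\sum_la_{il}p_l,\qquad S=\sum_lb_lp_l,\qquad q_l=\frac{b_lp_l}{S},\qquad t_l=\frac{M_eq_l}{\sqrt{L_l}}.\label{profile}
\end{align}
Thus $\theta_i$ is the signal power at chain $i$ of Bob, and $S$ is the power at each chain of Eve. If $S=0$, then $\mb q$ is assigned any fixed value.

\begin{definition}
The \emph{profile channel} has input $\mb p$. Bob observes $\tilde{\mb y}\sim\CN(\mb 0,\mathrm{diag}(1+\theta_i))$. Eve observes $S$ and $\tilde{\mb w}=\mb t+\bm\zeta$, where $\bm\zeta\sim\mathcal N(\mb 0,\mb I_{N_c})$. Its secrecy capacity is
\begin{align}
C_P=\sup R_P,\qquad R_P\triangleq I(V;\tilde{\mb y}|Q,S)-I(V;\tilde{\mb w}|Q,S),
\end{align}
where the supremum is over $(Q,V,\mb p)$ with $\E\sum_lp_l\le P$.
\end{definition}

\subsection{An Illustrative Example}

Take the two-level model. To send a one, Alice spreads noise of power $P$ over $\mathcal U$. To send a zero, she spreads it over the other beams. Bob's variance is $1+P$ or $1+\eta P$, while Eve receives the same power in both cases.

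Eve must therefore find out where the noise came from. In normalized coordinates, her matched filter output $\mb H^H\mb z/\|\mb z\|$ is close to $\sqrt{M_e}\,\mb x/\|\mb x\|$ plus white noise. The signal raises its energy in cluster $l$ by about $M_eq_l$, whereas the noise energy there fluctuates by $\sqrt{L_l}$. The ratio is $t_l$, which is negligible until $M_e$ is of order $\sqrt{N_t}$. The next section makes this precise.

\section{Secrecy Capacity Analysis}

Our first theorem needs no cluster structure. Let $C_N(k)$ be the value of \eqref{Cs} when Eve has $k$ chains and Bob has no CSI, so that his term is $I(V;\mb y|Q)$. Clearly $C_N(M_e)\le C_S$.

\begin{theorem}\label{th1}
For every variance profile and all $M_e\ge M_r$,
\begin{align}
C_S&\le C_N\big(M_e-\lceil M_e^{9/10}M_r^{1/10}\rceil\big)+c_KM_r\Big(\frac{M_r}{M_e}\Big)^{1/11},\label{red}\\
C_S&\le c_KM_r\Big(\frac{\sqrt{N_tM_r}}{M_e}\Big)^{2/11}.\label{sqrt}
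\end{align}
\end{theorem}
\begin{proof}
See Appendix~\ref{appB}.
\end{proof}

By \eqref{red}, Bob's CSI is of almost no use against a powerful Eve. Only received energies remain, and these are described by the profile channel.

\begin{theorem}\label{th2}
Assume $N_c\le KM_r$, $L_{\min}\ge N_t/(KN_c)$, and $M_r\le M_e\le N_t$. Then
\begin{align}
C_S\le C_P+c_KM_r\Big[\Big(\frac{M_r}{M_e}\Big)^{1/11}+\Big(\frac{M_e}{N_t}\Big)^{1/3}\Big].\label{conv}
\end{align}
Conversely, let $(Q,V,\mb p)$ be an input of the profile channel with $q_l\le KL_l/N_t$ for all $l$ whenever $S>0$. Power-profile keying with this input shows that
\begin{align}
C_S\ge C_N(M_e)\ge R_P-c_K\Big(M_r+\frac{M_e^2}{N_t}\Big)\Big(\frac{M_e}{N_t}\Big)^{1/3}.\label{ach}
\end{align}
\end{theorem}
\begin{proof}
See Appendix~\ref{appC}.
\end{proof}

Three propositions complement these theorems. The first bounds the leakage at finite sizes.

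\begin{proposition}\label{prleak}
If $S>0$ is constant and $L_{\min}>M_e+3$, power-profile keying satisfies
\begin{align}
I(\mb p;\mb z|\mb H)\le\frac{M_e^2}{2L_{\min}}\Big(1-\frac{M_e+3}{L_{\min}}\Big)^{-2}.
\end{align}
\end{proposition}
\begin{proof}
Given $(\mb p,\mb H)$, we have $\mb z\sim\CN(\mb 0,S\mb W)$. Here $\mb W=\sum_j\lambda_j\mb h_j\mb h_j^H$, the $\mb h_j$ are the columns of $\mb H$, and $\lambda_j=q_l/L_l$ on cluster $l$. Let $\mathsf R$ be the law under which $\mb z\sim\CN(\mb 0,S\mb I)$ is independent of $\mb H$. Since $\E\Tr\mb W=M_e$,
\begin{align}
D(P_{\mb H,\mb z|\mb p}\|\mathsf R)=-\E\ln\det\mb W.\label{KL}
\end{align}
The average of \eqref{KL} over $\mb p$ bounds the leakage. Now apply Lemma~\ref{lemdet} in Appendix~\ref{appA} with $\lambda=1/L_{\min}$, noting that $\sum_j\lambda_j^2\le\lambda$.
\end{proof}

The second covers all Gaussian signalling with Gaussian AN, including the scheme of \cite{Xu}.

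\begin{proposition}\label{prgauss}
Let $\mb x=\mb v+\mb v'$, where the data $\mb v$ and the AN $\mb v'$ are independent circularly symmetric Gaussian vectors with arbitrary covariances and total power at most $P$. If $M_e>AP$, then $I(\mb v;\mb y|\mb G)\le I(\mb v;\mb z|\mb H)$.
\end{proposition}
\begin{proof}
Weaken Eve by adding white noise of variance $\epsilon=M_e/A-P$. Let $\mb K$ run along the segment from the covariance of $\mb v'$ to that of $\mb x$. The two informations are the integrals along this segment of $\Tr(\bm\Psi\,\E\mb v\mb v^H)$, with $\bm\Psi$ equal to
\begin{align*}
\bm\Psi_B=\E\,\mb G^H(\mb I+\mb G\mb K\mb G^H)^{-1}\mb G\quad\text{or}\quad\bm\Psi_E=\E\,\mb H^H(\epsilon\mb I+\mb H\mb K\mb H^H)^{-1}\mb H.
\end{align*}
Fix $\mb u$, and put $\mb w=(\mb K+\mb I/A)^{-1}\mb u$. The identity $\mb a^H(\mb I+\mb F\mb F^H)^{-1}\mb a=\min_{\mb s}(\|\mb a-\mb F\mb s\|^2+\|\mb s\|^2)$, with $\mb F=\mb G\mb K^{1/2}$ and the choice $\mb s=\mb K^{1/2}\mb w$, gives
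\begin{align*}
\mb u^H\bm\Psi_B\mb u\le\E\|\mb G\mb w/A\|^2+\mb w^H\mb K\mb w\le\mb w^H\mb u.
\end{align*}
Next use $\mb a^H\mb C^{-1}\mb a\ge2\,\mathrm{Re}\,\mb f^H\mb a-\mb f^H\mb C\mb f$ with $\mb f=\mb H\mb w/M_e$. Since $\E\,\mb H^H\mb H\mb K\mb H^H\mb H=M_e^2\mb K+M_e(\Tr\mb K)\mb I$ and $\Tr\mb K\le P$,
\begin{align*}
\mb u^H\bm\Psi_E\mb u\ge2\mb w^H\mb u-\mb w^H\Big(\mb K+\frac{\Tr\mb K+\epsilon}{M_e}\mb I\Big)\mb w\ge\mb w^H\mb u.
\end{align*}
Hence $\bm\Psi_B\preceq\bm\Psi_E$.
\end{proof}

\textbf{Remark 1.} Time sharing does not rescue Gaussian signalling. Only slots of power $P'\ge M_e/A$ contribute, and each yields at most $M_r\ln(1+AP'/M_r)$. The rate per chain is therefore at most $K(M_r/M_e)\ln(1+M_e/M_r)$, which vanishes for $M_e\gg M_r$.

The third shows that the profile channel supports secrecy however large Eve's gains $M_e/\sqrt{L_l}$ are.

\begin{proposition}\label{prpos}
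Let $\mb p'$ and $\mb p''$ have total power at most $P$, the same $S>0$, and different $\theta_i$ for some $i$. Then some input supported on the segment between them has $R_P>0$.
\end{proposition}
\begin{proof}
For the input $\mb p'+s(\mb p''-\mb p')$, a fixed multiple of $|\tilde y_i|^2$ is exponential with mean $1+\beta s$, where $\beta\ne0$. Eve's observation is equivalent to $\mathcal N(\tau s,1)$ for some $\tau\ge0$. Call these densities $f_s$ and $g_s$. The generating functions of the Laguerre and Hermite polynomials give, at $s=0$,
\begin{align*}
\int(\partial_s^df_s)^2/f_0=(d!)^2\beta^{2d},\qquad\int(\partial_s^dg_s)^2/g_0=d!\,\tau^{2d}.
\end{align*}
We use the standard moment-matching construction. Let $B$ be binomial with parameters $(d,1/2)$, let $s=\epsilon B$, and let $V$ be the parity of $B$. Bob's two conditional densities are $\bar f\pm\Delta$, where $\bar f=\E f_{\epsilon B}$ and
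\begin{align*}
\Delta=\E[(-1)^Bf_{\epsilon B}]=(-\epsilon/2)^d\big(\partial_s^df_s|_{s=0}+o(1)\big).
\end{align*}
The resulting mutual information lies between $\frac12\int\Delta^2/\bar f$ and $\int\Delta^2/\bar f$. The same holds for Eve. Fatou's lemma for Bob and dominated convergence for Eve yield
\begin{align*}
\liminf_{\epsilon\to0}\,(2/\epsilon)^{2d}R_P\ge\tfrac12(d!)^2\beta^{2d}-d!\,\tau^{2d},
\end{align*}
which is positive for large $d$.
\end{proof}

We can now state the secrecy capacity for a fixed number of receive chains.

\begin{corollary}\label{cor1}
Fix $M_r$, $N_c$, $P$, $a_{il}$, and $b_l$, and let $N_t\to\infty$ with $L_l/N_t\to\rho_l>0$. Let $C(c)$ be the value of $C_P$ with $t_l=cq_l/\sqrt{\rho_l}$. If $M_e\to\infty$ and $M_e/\sqrt{N_t}\to c\in[0,\infty)$, then
\begin{align}
C_S\to C(c),\qquad\text{and}\qquad C(0)=\sup_{\E\sum_lp_l\le P}I(\mb p;\tilde{\mb y}|S).
\end{align}
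If $a_{il}/b_l$ is nonconstant in $l$ for some $i$, then $C(c)>0$ for every finite $c$, and
\begin{align}
C_S\to0\quad\text{if and only if}\quad M_e/\sqrt{N_t}\to\infty.\label{iff}
\end{align}
Otherwise $C(c)=0$ for every $c$.
\end{corollary}
\begin{proof}
For a large fixed $K$, Theorem~\ref{th2} applies to all inputs and both error terms vanish. The vector $\mb t$ converges uniformly in $\mb q$, so $C_P\to C(c)$ by Lemma~\ref{lemcont}(a). For $c=0$, Eve's term is zero, and $V=\mb p$ with constant $Q$ is optimal. Positivity is Proposition~\ref{prpos}. Together with \eqref{sqrt} and the monotonicity of $C_S$ in $M_e$, it gives \eqref{iff}. In the remaining case every $\theta_i$ is a function of $S$, so $R_P\le0$.
\end{proof}

\textbf{Remark 2.} The converse gives Bob perfect CSI and the scheme uses none. All capacity limits in this paper therefore hold for any quality of CSI at Bob, which addresses a question raised in \cite{Xu}. Moreover, Eve knows $\mathcal U$ throughout, so the sparsity pattern need not be kept secret.

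\textbf{Remark 3.} In the two-level model, \eqref{iff} also holds if Alice does not know $\mathcal E$. The two profiles of Section~II-C satisfy Proposition~\ref{prpos}, and signals on the segment between them do not depend on $\mathcal E$. For these signals, replacing $\mathcal E$ by another set with the same size and overlap only permutes the columns of $\mb H$ in the law of Eve's observation. One code is thus secure against all such sets.

\section{Effects of Sparsity on Secrecy Capacity}

We now let $M_r$ grow, which makes the limits explicit.

\subsection{A Measure of Channel Sparsity}

Suppose that all of Bob's chains have the same profile $a_{il}=a_l$, as in the two-level model. Write $\alpha_l=a_l/b_l$.

\begin{definition}
For cluster proportions $\rho_l>0$ and nonconstant $\alpha_l$, let
\begin{align}
\bar\alpha=\sum_l\rho_l\alpha_l,\qquad\sigma_\alpha^2=\sum_l\rho_l(\alpha_l-\bar\alpha)^2,\qquad\chi\triangleq\frac{\sigma_\alpha}{\min_l\alpha_l}\in(0,\infty].
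\end{align}
\end{definition}

\subsection{Effects of Channel Sparsity}

\begin{theorem}\label{th3}
Fix $N_c$, $P$, $a_l$, and $b_l$, with $\alpha_l$ nonconstant. Let $L_l/N_t\to\rho_l>0$, $M_r\to\infty$, $M_r^{23}/N_t\to0$, and $M_e/\sqrt{N_tM_r}\to c\in(0,\infty)$. Then
\begin{align}
C_S\to\Phi(c)\triangleq\sup_{\E\sum_lp_l\le P}\E\left[\ln\frac{\sigma_\alpha\sum_lb_lp_l}{c\,\big(1+\sum_la_lp_l\big)}\right]^+,\label{Phi}
\end{align}
where the positive part is taken inside the expectation. For every $P>0$, the limit is positive if and only if $c<\chi$. As $P\to\infty$, it increases to $[\ln(\chi/c)]^+$.
\end{theorem}
\begin{proof}
See Appendix~\ref{appD}.
\end{proof}

At high SNR, the limiting capacity is thus $[\ln(\chi\sqrt{N_tM_r}/M_e)]^+$. It does not grow in proportion to $M_r$, because all of Bob's chains measure the same energy. If they look at different clusters, the effect of sparsity is much larger.

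Let $C_R(\gamma)=\sup_{\E p\le\gamma}I(p;y)$, where $y\sim\CN(0,1+p)$. This is the capacity of the scalar noncoherent Rayleigh channel \cite{ATS}, and it is positive for $\gamma>0$.

\begin{corollary}\label{cor2}
Let there be $M_r$ equal clusters, with $a_{il}=1$ for $i=l$ and $a_{il}=0$ otherwise. Let $b_l=1$ and $P=\gamma M_r$ for a fixed $\gamma>0$. If $M_r\to\infty$, $M_e/M_r\to\infty$, and $M_e/\sqrt{N_tM_r}\to0$, then
\begin{align}
C_S/M_r\to C_R(\gamma).
\end{align}
The Gaussian schemes of Proposition~\ref{prgauss} have rate zero as soon as $M_e>\gamma M_r$.
\end{corollary}
\begin{proof}
Here $A=1$ and $M_e/N_t\to0$, so both errors in Theorem~\ref{th2} are $o(M_r)$. By concavity of $C_R$, we have $R_P\le\sum_iI(p_i;\tilde y_i)\le M_rC_R(\gamma)$.

For the lower bound, take a finitely supported law of $p$ with mean in $(0,\gamma)$ and $I(p;y)\ge C_R(\gamma)-\epsilon$. Let $V=\mb p$ be uniform on a type class whose type tends to this law. Then $S$ is constant, and $q_l\le K/M_r$ for a fixed $K$. By the usual count of a type class,
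\begin{align*}
I(\mb p;\tilde{\mb y})\ge H(\mb p)-\sum_iH(p_i|\tilde y_i)=M_rI(p;y)-o(M_r).
\end{align*}
Finally, $I(\mb p;\tilde{\mb w})\le\frac12\E\|\mb t\|^2\le KM_e^2/(2N_t)=o(M_r)$.
\end{proof}

\subsection{Optimal Sparsity}

\begin{lemma}\label{lemopt}
In the two-level model, put $u=\rho(1-\rho)$ and $v=(1-\eta)^2/\eta$. Then
\begin{align}
\chi=\begin{cases}\eta^{-1}(1-\eta)\sqrt u,&\text{isotropic Eve},\\[2pt] \eta^{-1}\sqrt{2uv+u(1-u)v^2},&\text{sparse Eve}.\end{cases}\label{chi}
\end{align}
In both cases $\chi$ decreases with $\eta$ and is maximized by $\rho^*=1/2$.
\end{lemma}
\begin{proof}
In both cases $\min_l\alpha_l=\eta$. For an isotropic Eve, $\alpha_l$ equals $1$ and $\eta$ in proportions $\rho$ and $1-\rho$. For a sparse Eve, it equals $\eta^{-1}$, $\eta$, and $1$ in proportions $u$, $u$, and $1-2u$, so its first two moments are $1+uv$ and $1+uv(v+4)$. This gives \eqref{chi}. Both expressions increase with $u\in(0,1/4]$, and $v$ decreases with $\eta$.
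\end{proof}

The sparsity that maximizes the rate of the scheme in \cite{Xu} depends on $\eta$. By contrast, the sparsity that withstands the strongest eavesdropper is always one half.

\section{Numerical Results}

The values in this section are evaluations of the formulas above, not simulations.

Consider the binary scheme of Section~II-C with an isotropic Eve, $M_r=1$, $M_e=11$, $P=10$, $\eta=0.1$, and $\rho=1/2$. By Proposition~\ref{prgauss}, Gaussian signalling at this power has rate zero. With equally likely bits, the test $|y|^2>6$ gives Bob $0.18$ nats in the profile channel. Proposition~\ref{prleak} bounds the leakage by $0.125$ nats for $N_t=1024$ and by $0.030$ nats for $N_t=4096$.

For $\eta=0.1$ and an isotropic Eve, \eqref{chi} gives $\chi=2.7$ at $\rho=0.1$ and $\chi=4.5$ at $\rho=0.5$. For a sparse Eve with a known pattern, the values are $26.1$ and $40.4$. These thresholds are asymptotic, and are relevant only when $\chi^2M_r\ll N_t$.

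\section{Conclusions}

Against a powerful eavesdropper, the secure information in a sparse massive MIMO channel is carried by the angular distribution of power. Keying this distribution is asymptotically optimal and needs no CSI at Bob. It raises the number of chains that Eve requires from order $M_r$ to order $\sqrt{N_tM_r}$.

The results have some limits. The exact constants assume that Alice knows Eve's variances, and without this knowledge we proved only the scaling law \eqref{iff}. The error terms are not uniform in the SNR. Their exponents, and with them the growth condition in Theorem~\ref{th3}, have not been optimized. Finally, as in \cite{Xu}, we assumed that Alice can radiate noise over many beams at once.

\begin{appendices}

\section{Preliminary Lemmas}\label{appA}

In the appendices we write $N=N_t$, $m=M_r$, $k=M_e$, and $r=N_c$.

\begin{lemma}\label{lemcont}
Let $\mb u,\mb u',\bm\nu\in\mathbb R^d$ have finite second moments, and let $\mb e\sim\mathcal N(\mb 0,\sigma^2\mb I)$ be independent of $(T,V,\mb u,\mb u',\bm\nu)$.

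(a) If $\E\|\mb u-\mb u'\|^2\le\epsilon$, then $|I(V;\mb u+\mb e|T)-I(V;\mb u'+\mb e|T)|\le2\sqrt{d\epsilon}/\sigma+\epsilon/\sigma^2$.

(b) If $\bm\nu$ is independent of $(T,V,\mb u)$ and $h(\bm\nu)$ is finite, then
\begin{align*}
0\le I(V;\mb u+\bm\nu|T)-I(V;\mb u+\bm\nu+\mb e|T)\le h(\bm\nu+\mb e)-h(\bm\nu).
\end{align*}
\end{lemma}
\begin{proof}
(a) The argument follows the idea of \cite{PW}. Let $f$ be the density of $\mb u+\mb e$. The gradient of $\ln f$ at $\mb u+\mb e$ is $-\E[\mb e|\mb u+\mb e]/\sigma^2$, whose mean square is at most $d/\sigma^2$. The Hessian of $\ln f$ is at least $-\mb I/\sigma^2$. By Taylor's formula,
\begin{align*}
h(\mb u'+\mb e)\le-\E\ln f(\mb u'+\mb e)\le h(\mb u+\mb e)+\sqrt{d\epsilon}/\sigma+\epsilon/(2\sigma^2).
\end{align*}
The roles of $\mb u$ and $\mb u'$ can be exchanged. Apply this given $T$ and given $(T,V)$, and average using Jensen's inequality.

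(b) The difference equals $I(V;\mb u+\bm\nu|\mb u+\bm\nu+\mb e,T)$, which does not decrease if $V$ is replaced by $\mb u$. It then equals $h(\bm\nu+\mb e)-h(\bm\nu)$ plus the nonpositive term $h(\mb u+\bm\nu|T)-h(\mb u+\bm\nu+\mb e|T)$.
\end{proof}

\begin{lemma}\label{lemclt}
Let $y=\mb g\mb u+n$, where $\mb u\in\mathbb C^N$, the row vector $\mb g\sim\CN(\mb 0,\mb I)$, and $n\sim\CN(0,1)$ are independent. With $v=1+\E\|\mb u\|^2<\infty$ and $\beta=\|\E\mb u\mb u^H\|_F$, we have $I(\mb g;y)\le3(v\beta)^{1/4}$.
\end{lemma}
\begin{proof}
We use the second-moment method of \cite{Reeves}. Let $f$ be the density of $y$, and let $\Xi(y)$ be the variance over $\mb g$ of the conditional density $f(y|\mb g)$. If $\mb u'$ is an independent copy of $\mb u$, Gaussian integration gives
\begin{align*}
\int\Xi=\frac1\pi\E\Big[\frac1{2+\|\mb u-\mb u'\|^2}-\frac1{2+\|\mb u\|^2+\|\mb u'\|^2}\Big]\le\frac{\E|\mb u^H\mb u'|}{2\pi}\le\frac\beta{2\pi}.
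\end{align*}
By Jensen's inequality, the bound $\ln(1+x)\le2x^{1/4}$, and H\"older's inequality,
\begin{align*}
I(\mb g;y)\le\int f\ln(1+\Xi/f^2)\le2\Big(\int\Xi\Big)^{1/4}\Big(\int f^{2/3}\Big)^{3/4}.
\end{align*}
With $w=1+|y|^2/v$, we have $\int f^{2/3}\le(\int fw)^{2/3}(\int w^{-2})^{1/3}=(4\pi v)^{1/3}$. The claim follows.
\end{proof}

\begin{lemma}\label{lemdet}
Let $\mb W=\sum_j\lambda_j\mb h_j\mb h_j^H$ with independent $\mb h_j\sim\CN(\mb 0,\mb I_k)$. If $\sum_j\lambda_j=1$, $0\le\lambda_j\le\lambda$, and $(k+3)\lambda<1$, then
\begin{align*}
-\E\ln\det\mb W\le\frac{k^2\sum_j\lambda_j^2}{2\,(1-(k+3)\lambda)^2}.
\end{align*}
\end{lemma}
\begin{proof}
For $0\le s<1$, put $\mb R=((1-s)\mb I+s\mb W)^{-1}$ and $F(s)=\E\ln\det\mb R$. Define $\mb W_j$ and $\mb R_j\succeq\mb R$ by deleting term $j$. Gaussian integration by parts gives
\begin{align*}
\E\,\mb h_j^H\mb R\mb h_j=\E\Tr\mb R-s\lambda_j\E[\mb h_j^H\mb R\mb h_j\Tr\mb R].
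\end{align*}
Since $\mb R_j$ is independent of $\mb h_j$, it follows that
\begin{align}
F'(s)=\sum_j\lambda_j\E[\Tr\mb R-\mb h_j^H\mb R\mb h_j]\le s\sum_j\lambda_j^2\,\E(\Tr\mb R_j)^2.\label{Fp}
\end{align}

Let $d=\lfloor1/\lambda\rfloor-1$. The vector $(\lambda_i/\lambda)_{i\ne j}$ has entries in $[0,1]$ and sum at least $d$, so it dominates a convex combination of indicators of $d$-element sets. Thus $\mb W_j/\lambda$ dominates a convex combination of Wishart matrices with $d$ degrees of freedom. Each diagonal entry of the inverse of such a matrix is the reciprocal of a Gamma variable of shape $d-k+1$. The map $\mb M\mapsto(\Tr\mb M^{-1})^2$ is convex and decreasing, so
\begin{align*}
\E(\Tr\mb W_j^{-1})^2\le\frac{k^2}{\lambda^2(d-k)(d-k-1)}\le\frac{k^2}{(1-(k+3)\lambda)^2}.
\end{align*}
The last bound also holds for $\E(\Tr\mb R_j)^2$, because $\Tr\mb R_j\le(1-s)k+s\Tr\mb W_j^{-1}$. Integrate \eqref{Fp} and let $s\uparrow1$.
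\end{proof}

\begin{lemma}\label{lemmf}
Let $\mb H\in\mathbb C^{k\times N}$ have independent $\CN(0,1)$ entries, let $\mb u$ be a unit vector, and put
\begin{align}
\mb f=\frac{\mb H^H\mb H\mb u}{\|\mb H\mb u\|},\qquad w_l=\frac{\|\mb f_l\|^2-L_l}{\sqrt{L_l}}.\label{stat}
\end{align}
Then $\mb f=\bm\nu+\omega\mb u$, where $\bm\nu\sim\CN(\mb 0,\mb I_N)$ is independent of $\mb H\mb u$ and $\omega=\|\mb H\mb u\|-\mb u^H\bm\nu$. Moreover, a fixed function $\bm\zeta\sim\mathcal N(\mb 0,\mb I_r)$ of $\bm\nu$ satisfies
\begin{align*}
\E\sum_l\Big(w_l-\frac{k\|\mb u_l\|^2}{\sqrt{L_l}}-\zeta_l\Big)^2\lesssim\frac{r+k}{L_{\min}}.
\end{align*}
\end{lemma}
\begin{proof}
The component of $\mb f$ along $\mb u$ is $\|\mb H\mb u\|\mb u$. Since $\mb H(\mb I-\mb u\mb u^H)$ is independent of $\mb H\mb u$, the orthogonal component is $\CN(\mb 0,\mb I-\mb u\mb u^H)$ and independent of $\mb H\mb u$. Adding to it an independent $\CN(0,1)$ multiple of $\mb u$ defines $\bm\nu$. Now
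\begin{align*}
\|\mb f_l\|^2-k\|\mb u_l\|^2=\|\bm\nu_l\|^2+(|\omega|^2-k)\|\mb u_l\|^2+2\,\mathrm{Re}(\omega\bm\nu_l^H\mb u_l).
\end{align*}
Since $\|\mb H\mb u\|^2\sim k\Gamma_k$, we have $\E(|\omega|^2-k)^2\lesssim k$. The last two terms therefore have mean square $\lesssim k\|\mb u_l\|^2$.

It remains to couple $X=(\|\bm\nu_l\|^2-L_l)/\sqrt{L_l}$ with a Gaussian. By \cite[Prop.~3.1]{LNP}, if $X$ is centered and $\E[X\varphi(X)]=\E[\tau(X)\varphi'(X)]$ for all smooth test functions $\varphi$, then its squared quadratic Wasserstein distance from $\mathcal N(0,1)$ is at most $\E(\tau(X)-1)^2$. Here $\tau(X)=\|\bm\nu_l\|^2/L_l$. The quantile coupling thus gives $\E(X-\zeta_l)^2\le1/L_l$.
\end{proof}

We apply Lemma~\ref{lemmf} conditionally on the input, with $\mb u=\mb x/\|\mb x\|$. Then $\mb f=\mb H^H\mb z/\|\mb z\|$ is known to Eve, and $\bm\zeta$ is independent of the conditioning variables. If $\mb x=\mb 0$, Eve sees this and uses a fixed unit vector $\mb u$.

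\section{Proof of Theorem~\ref{th1}}\label{appB}

Write $\sY=(\mb G,\mb y)$ and $\sZ=(\mb H,\mb z)$, and let $\sY_i$ and $\sZ_j$ be their parts belonging to a single chain. For a given input, put $\Delta=I(V;\sY|Q)-I(V;\sZ|Q)$. The Gaussian entropy bound gives
\begin{align}
I(\mb x;\sY|Q)\le m\ln(1+AP/m)\le AP\le Km.\label{cap}
\end{align}
If $\Delta$ is finite and $T$ consists of $Q$ and a function of $\sZ$, the chain rule gives
\begin{align}
\Delta\le I(V;\sY|T)-I(V;\sZ|T).\label{genie}
\end{align}

Let $\delta=m/k$, $\Lambda=\delta^{-1/10}$, and $J=\lceil k\delta^{1/10}\rceil$. By \eqref{cap}, it suffices to prove \eqref{red} for small $\delta$. We may thus assume $\Lambda\ge2$ and $J\le k/4$.

\emph{Step 1: Truncation.} Let $F$ indicate that the transmitted power exceeds $\Lambda P$, and let $\pi_0=\Pr(F=1)\le1/\Lambda$. Adjoining $F$ to $Q$ lowers $\Delta$ by at most $2H(F)$. The event $F=1$ contributes at most $\pi_0m\ln(1+K/\pi_0)$. These two terms total $\lesssim m\Lambda^{-1}\ln\Lambda\lesssim m\delta^{1/11}$. The law given $F=0$ still meets the power constraint. Hence we may assume $\|\mb x\|^2\le\Lambda P$, and also $\Delta\ge0$.

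\emph{Step 2: Centering with a few of Eve's chains.} Put $V'=(V,\sY)$. Since $\Delta\ge0$ and the two outputs are independent given the input,
\begin{align}
I(V';\sZ|Q)&=I(V;\sZ|Q)+I(\sY;\sZ|Q,V)\nonumber\\
&\le I(V;\sY|Q)+I(\mb x;\sY|Q,V)=I(\mb x;\sY|Q)\le AP.\label{budget}
\end{align}
Let $T_j=(Q,\sZ_1,\dots,\sZ_j)$ and $e_j=\E\|\mb x-\E[\mb x|T_j,V']\|^2$. The nonnegative numbers $I(V';\sZ_{j+1}|T_j)$ sum to at most $AP$ by \eqref{budget}. The nonnegative numbers $e_j-e_{j+1}$ sum to at most $P$. Some $j\in\{0,\dots,J-1\}$ therefore satisfies
\begin{align}
I(V';\sZ_{j+1}|T_j)\le2AP/J,\qquad e_j-e_{j+1}\le2P/J.\label{pick}
\end{align}
Fix this $j$, let $\mb h$ be row $j+1$ of $\mb H$, and set
\begin{align*}
T=T_j,\quad\mb x'=\mb x-\E[\mb x|T],\quad\bm\mu=\E[\mb x'|T,V'],\quad\mb C=\mathrm{Cov}(\mb x|T,V').
\end{align*}
We claim that
\begin{align}
\E\|\mb C\|_F^2\le4\Lambda P^2/J,\qquad\E\|\bm\mu\|^2\le64\Lambda AP^2/J.\label{pin}
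\end{align}

For the first bound, condition on $(T,V')$ and estimate $\bar{\mb x}=\mb x'-\bm\mu$ by $\mb C\mb h^H\mb h\bar{\mb x}/(2\Tr\mb C)$. For $\mb C\ne\mb 0$, this reduces the mean square error by
\begin{align*}
\frac{\Tr\mb C^2}{\Tr\mb C}-\frac{\Tr\mb C^2\Tr\mb C+\Tr\mb C^3}{4(\Tr\mb C)^2}\ge\frac{\Tr\mb C^2}{2\Tr\mb C}\ge\frac{\|\mb C\|_F^2}{2\Lambda P}.
\end{align*}
Averaging and using \eqref{pick} gives the first bound.

For the second, note that $\|\mb x'\|\le B\triangleq2\sqrt{\Lambda P}$. Fix a value of $(T,V')$ with $\bm\mu\neq\mb 0$. With $\mb u=\bm\mu/\|\bm\mu\|$ held fixed, consider the function $\varphi=\mathrm{Re}(\overline{\mb h\mb u}\,\mb h\mb x')$ of $\sZ_{j+1}$. Its mean is $\|\bm\mu\|$ under $P_{\sZ_{j+1}|T,V'}$ and zero under $P_{\sZ_{j+1}|T}$. Under the latter law, $\E|\varphi|^n\le n!B^n$, so $\ln\E e^{s\varphi}\le2s^2B^2$ for $0\le s\le1/(2B)$. The Donsker--Varadhan inequality with $s=\|\bm\mu\|/(4B^2)$ gives
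\begin{align*}
D(P_{\sZ_{j+1}|T,V'}\|P_{\sZ_{j+1}|T})\ge\|\bm\mu\|^2/(8B^2).
\end{align*}
Averaging and using \eqref{pick} completes the proof of \eqref{pin}.

\emph{Step 3: Removing Bob's CSI.} Put $\mb y'=\mb G\mb x'+\mb n$. Given $T$, the pair $(\mb G,\mb y')$ is equivalent to $\sY$. Let $\mb g_i$ be row $i$ of $\mb G$, and let $O_i=(T,V,(\sY_{i'})_{i'\ne i})$. Since $\mb G$ is independent of $(T,V)$ and $\mb g_i$ is independent of $O_i$,
\begin{align}
I(V;\sY|T)-I(V;\mb y'|T)\le I(\mb G;\mb y'|T,V)\le\sum_iI(\mb g_i;y_i'|O_i).\label{csi}
\end{align}
The last step uses the chain rule over rows, and the fact that $O_i$ determines the other rows and outputs.

Apply Lemma~\ref{lemclt} given $O_i$, with $\mb u=\Sg_i^{1/2}\mb x'$, and call its parameters $v_i$ and $\beta_i$. We have $\frac1m\sum_i\E v_i\le1+K$. Since $O_i$ is a function of $(T,V')$, we also have $\E[\mb x'\mb x'^H|O_i]=\E[\mb C+\bm\mu\bm\mu^H|O_i]$. Furthermore,
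\begin{align*}
\sum_i\|\Sg_i^{1/2}\mb C\Sg_i^{1/2}\|_F^2\le A^2\|\mb C\|_F^2,\qquad\sum_i\bm\mu^H\Sg_i\bm\mu\le A\|\bm\mu\|^2.
\end{align*}
Jensen's inequality and \eqref{pin} now give
\begin{align*}
\frac1m\sum_i\E\beta_i\le2\sqrt\epsilon+64\epsilon,\qquad\epsilon\triangleq\frac{\Lambda(AP)^2}{mJ}\le K^2\delta^{4/5}.
\end{align*}
By concavity of $(v\beta)^{1/4}$, the right side of \eqref{csi} is $\lesssim m\delta^{1/10}$.

Given $T$, Eve can subtract the contribution of $\E[\mb x|T]$ from her last $k-J$ chains. She then has $k-J$ fresh observations of $\mb x'$. Centering does not increase the power, so $(T,V,\mb x')$ is an admissible input for $C_N(k-J)$. Combining \eqref{genie} and \eqref{csi} proves \eqref{red}.

\emph{Step 4: Proof of \eqref{sqrt}.} If $k\ge N$, Eve recovers $\mb x$ and $C_S=0$. For $1\le k<N$, we first show that
\begin{align}
C_N(k)\lesssim AP\sqrt{Nm}/k.\label{CN}
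\end{align}
Given $\mb x$, the $y_i$ are independent $\CN(0,1+\vartheta_i)$ variables, with $\vartheta_i=\mb x^H\Sg_i\mb x$. Eve estimates $\vartheta_i$ by $\hat\vartheta_i=\|\mb z\|^2(\mb f^H\Sg_i\mb f-\Tr\Sg_i)/k^2$. By Lemma~\ref{lemmf},
\begin{align*}
\hat\vartheta_i=\|\mb x\|^2\frac{\|\mb H\mb u\|^2}{k^2}\Big[\bm\nu^H\Sg_i\bm\nu-\Tr\Sg_i+2\,\mathrm{Re}(\omega\bm\nu^H\Sg_i\mb u)+|\omega|^2\mb u^H\Sg_i\mb u\Big].
\end{align*}
Both $\|\mb H\mb u\|^2/k$ and $|\omega|^2/k$ equal $1+O(k^{-1/2})$ in $L^2$. Hence
\begin{align*}
\E\big[|\hat\vartheta_i-\vartheta_i|\,\big|\,\mb x\big]\lesssim\|\mb x\|^2\big(\|\Sg_i\|_F/k+\|\Sg_i\mb u\|/\sqrt k\big).
\end{align*}
From $\sum_i\Sg_i^2\preceq A^2\mb I$ we get $\sum_i\|\Sg_i\|_F\le A\sqrt{Nm}$ and $\sum_i\|\Sg_i\mb u\|\le A\sqrt m$. Also, $D(\CN(0,v)\|\CN(0,v'))\le|v-v'|$ for $v,v'\ge1$. Using $\prod_i\CN(0,1+[\hat\vartheta_i]^+)$ as a reference law for $\mb y$, we obtain
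\begin{align*}
I(V;\mb y|Q)-I(V;\sZ|Q)\le I(\mb x;\mb y|\sZ,Q)\le\sum_i\E|\hat\vartheta_i-\vartheta_i|\lesssim AP\sqrt{Nm}/k,
\end{align*}
which is \eqref{CN}.

Finally, $\delta\le(\sqrt{Nm}/k)^2$ for $k<N$. If $\sqrt{Nm}/k$ is small, \eqref{sqrt} follows from \eqref{red} and from \eqref{CN} with $k-J\ge k/2$ chains. Otherwise it follows from \eqref{cap}.

\section{Proof of Theorem~\ref{th2}}\label{appC}

Keep $\delta$ and $J$ as above. Let $\sigma^2=(k/N)^{1/3}$, and let $\mb e\sim\mathcal N(\mb 0,\sigma^2\mb I_r)$ be independent noise. The hypotheses give
\begin{align}
r\lesssim m,\qquad1/L_{\min}\lesssim m/N,\qquad(r+k)/L_{\min}\lesssim mk/N.\label{sizes}
\end{align}

\emph{1) Converse.} We may again assume that $\delta$ is small. By \eqref{red}, it suffices to bound $C_N(k-J)$. Take any input $(Q,V,\mb x)$, and split Eve's chains into groups of $J$ and $k'=k-2J\ge k/2$. The average energy in the first group is $\Gamma\|\mb x\|^2$, where $\Gamma\sim\Gamma_J$ is independent of the input. Define
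\begin{align*}
p_l=\Gamma\|\mb x_l\|^2/b_l.
\end{align*}
This profile meets the power constraint. In \eqref{profile} it gives $\theta_i=\Gamma\vartheta_i$, $q_l=\|\mb u_l\|^2$, and $S=\Gamma\|\mb x\|^2$. Thus Eve knows $S$ exactly. Put $T=(Q,S)$, and let $\mb w$ be the statistic \eqref{stat} of the second group. As in \eqref{genie}, the rate is at most
\begin{align*}
I(V;\mb y|T)-I(V;\mb w+\mb e|T).
\end{align*}

For Bob, realize $y_i=\sqrt{\vartheta_i}\,\xi_i+n_i$ and $\tilde y_i=\sqrt{\theta_i}\,\xi_i+n_i$, with independent $\xi_i\sim\CN(0,1)$. Then $\E\|\mb y-\tilde{\mb y}\|^2\le AP\,\E(\Gamma-1)^2\le Km/J$. By Lemma~\ref{lemcont}(a), replacing $\mb y$ by $\tilde{\mb y}$ costs $\lesssim m/\sqrt J\le m\delta^{9/20}$.

For Eve, Lemma~\ref{lemmf} and \eqref{sizes} give $\E\|\mb w-(k'/k)\mb t-\bm\zeta\|^2\lesssim mk/N$. By Lemma~\ref{lemcont}(a), replacing $\mb w+\mb e$ by $(k'/k)\mb t+\bm\zeta+\mb e$ costs $\lesssim m(k/N)^{1/3}$. The latter is equivalent to observing $\mb t$ in white noise of variance $(k/k')^2(1+\sigma^2)$. By Lemma~\ref{lemcont}(b), reducing this variance to one costs at most
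\begin{align*}
r\ln(k/k')+r\sigma^2/2\lesssim m\big[\delta^{1/10}+(k/N)^{1/3}\big].
\end{align*}
What remains is $R_P\le C_P$, which proves \eqref{conv}.

\emph{2) Achievability.} Since $R_P\le Km$, we may assume that $k/N$ is small enough that $Kk/N\le1/8$ and $L_{\min}\ge5$. Use $T=(Q,S)$ as the time-sharing variable. Slots with $S=0$ contribute nothing. In the others,
\begin{align}
t_l/\sqrt{L_l}\le Kk/N,\qquad\|\mb t\|^2\le Kk^2/N.\label{flat}
\end{align}
We have $\|\mb x_l\|^2=Sq_l\Gamma^{(l)}$, with independent $\Gamma^{(l)}\sim\Gamma_{L_l}$.

Given $\mb p$, the variable $\vartheta_i=\sum_la_{il}p_l\Gamma^{(l)}$ has mean $\theta_i$ and variance at most $\theta_i^2/L_{\min}$. Hence $\sum_i\E(\sqrt{\vartheta_i}-\sqrt{\theta_i})^2\le Km/L_{\min}$. Coupling $\mb y$ and $\tilde{\mb y}$ as above gives
\begin{align}
I(V;\mb y|T)\ge I(V;\tilde{\mb y}|T)-c_Km(k/N)^{1/2}.\label{bob}
\end{align}

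Now let $\mb w$ be the statistic \eqref{stat} of all $k$ chains, and put $\mb w'=\mb w+\mb e$. Then
\begin{align}
I(V;\sZ|T)\le I(V;\mb w'|T)+I(\mb p;\sZ|\mb w',T).\label{split}
\end{align}
We have $\|\mb u_l\|^2=q_l\Gamma^{(l)}/\bar\Gamma$, where $\bar\Gamma=\sum_lq_l\Gamma^{(l)}$. In $L^4$, the difference $\Gamma^{(l)}-\bar\Gamma$ is $O(L_{\min}^{-1/2})$, and $1/\bar\Gamma\le\sum_lq_l/\Gamma^{(l)}$ is $O(1)$. Thus $\E[(\|\mb u_l\|^2-q_l)^2|\mb p]\lesssim q_l^2/L_{\min}$. Lemma~\ref{lemmf}, \eqref{sizes}, and \eqref{flat} yield
\begin{align}
\E\big[\|\mb w-\mb t-\bm\zeta\|^2\,\big|\,\mb p\big]\lesssim(r+k+\|\mb t\|^2)/L_{\min}\lesssim mk/N.\label{couple}
\end{align}
By Lemma~\ref{lemcont}(a) and data processing, the first term of \eqref{split} is at most $I(V;\tilde{\mb w}|T)+c_Km(k/N)^{1/3}$.

It remains to show that Eve learns little beyond $\mb w'$. Let $\mathsf R$ be the reference law in \eqref{KL}, which depends only on $S$. By the chain rule for relative entropy,
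\begin{align}
I(\mb p;\sZ|\mb w',T)\le\E\big[D(P_{\sZ|\mb p}\|\mathsf R)-D(P_{\mb w'|\mb p}\|\mathsf R_{\mb w'})\big].\label{gap}
\end{align}
Since $k^2\sum_j\lambda_j^2=\|\mb t\|^2$, Lemma~\ref{lemdet} with $\lambda=K/N$ gives
\begin{align*}
D(P_{\sZ|\mb p}\|\mathsf R)\le\tfrac12\|\mb t\|^2(1-4Kk/N)^{-2}.
\end{align*}
Under $\mathsf R$, the vector $\mb H^H\mb z/\|\mb z\|$ is exactly $\CN(\mb 0,\mb I_N)$. Therefore, by \eqref{flat},
\begin{align*}
\ln\E_{\mathsf R}e^{\mb t^T\mb w'}&=\frac{\sigma^2\|\mb t\|^2}2-\sum_l\Big[t_l\sqrt{L_l}+L_l\ln\Big(1-\frac{t_l}{\sqrt{L_l}}\Big)\Big]\\
&\le\frac{\|\mb t\|^2}2\Big(\sigma^2+\frac1{1-Kk/N}\Big).
\end{align*}
By \eqref{couple}, $\E[\mb t^T\mb w'|\mb p]\ge\|\mb t\|^2-c_K\|\mb t\|\sqrt{mk/N}$. The Donsker--Varadhan inequality bounds the second divergence in \eqref{gap} from below by this mean minus the logarithm above. The leading terms $\frac12\|\mb t\|^2$ of the two divergences cancel, and we obtain
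\begin{align*}
I(\mb p;\sZ|\mb w',T)\lesssim\E\big[\sigma^2\|\mb t\|^2+\|\mb t\|\sqrt{mk/N}\big]\lesssim(m+k^2/N)(k/N)^{1/3}.
\end{align*}
Together with \eqref{bob} and \eqref{split}, this proves \eqref{ach}.

\section{Proof of Theorem~\ref{th3}}\label{appD}

For a large fixed $K$, Theorem~\ref{th2} applies to all inputs. Its errors are $O(m(m/N)^{1/22})=o(1)$, so it suffices to show that $C_P\to\Phi(c)$. Put
\begin{align*}
T=(Q,S),\qquad s=\sum_l\alpha_lq_l,\qquad\kappa=\sigma_\alpha/c,\qquad f(s)=\ln(1+Ss),
\end{align*}
and extend $f$ to $s<0$ by $f(s)=Ss$. Then $|f'|\le S$, and $f'$ is $S^2$-Lipschitz. With $\lambda(s)=\kappa f'(s)$, the quantity averaged in \eqref{Phi} is $[\ln\lambda(s)]^+$.

\emph{1) Making Bob's noise Gaussian.} A sufficient statistic for Bob is
\begin{align*}
\sqrt m\ln(\|\tilde{\mb y}\|^2/m)=\sqrt mf(s)+\nu_m,
\end{align*}
where $\nu_m=\sqrt m\ln\Gamma_m$ is independent of the input. It tends to $\nu\sim\mathcal N(0,1)$ in law and in second moment, hence in $L^2$ under a suitable coupling. With $\psi$ the digamma function, Stirling's formula gives
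\begin{align*}
h(\nu_m)=\tfrac12\ln m+\ln(m-1)!+m-m\psi(m)\to\tfrac12\ln(2\pi e).
\end{align*}
Add independent $\mathcal N(0,\sigma^2)$ noise to both $\nu_m$ and $\nu$, and apply both parts of Lemma~\ref{lemcont} and the Gaussian entropy bound. Replacing $\nu_m$ by $\nu$ changes Bob's term by at most $\ln(1+\sigma^2)+o(1)$, uniformly over inputs. Since $\sigma>0$ is arbitrary, we may take Bob's output to be $Y=\sqrt mf(s)+\nu$.

\emph{2) Converse.} Eve can form
\begin{align*}
\hat s=\bar\alpha+\frac1k\sum_l(\alpha_l-\bar\alpha)\sqrt{L_l}\,\tilde w_l=s+\frac{\kappa_m\zeta}{\sqrt m},
\end{align*}
where $\zeta\sim\mathcal N(0,1)$ and $\kappa_m\to\kappa$. The rate depends only on the two marginal channels. As in \cite{KW}, we may therefore take $\nu$ and $\zeta$ jointly Gaussian given the input, with a correlation that depends on $(s,S)$. The rate is at most $I(s;Y|\hat s,T)$. We bound this for each value of $T$, fixing $S_0>0$ and $\epsilon\in(0,1)$.

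If $S>S_0$, take the noises independent. Then $Y-\sqrt mf(\hat s)$ has mean square at most $1+\kappa_m^2S^2$, so the information is at most $\ln(1+\kappa_mS)$. Since $\E S\le P$, these values of $T$ contribute at most $(P/S_0)\ln(1+\kappa_mS_0)$.

If $S\le S_0$, take the correlation $\tau=(1-\epsilon)\mu$, where $\mu=\min\{\lambda,1/\lambda\}$, and put $v=1-2\tau\lambda+\lambda^2$. As a function of $s$, the variance $v$ is bounded and Lipschitz, uniformly in $S\le S_0$, and $v\ge1-\tau^2\ge\epsilon$. Moreover,
\begin{align*}
Y-\sqrt mf(\hat s)=\nu-\lambda(s)\zeta+o(1)
\end{align*}
in $L^2$, uniformly in $(s,S)$, and $\nu-\lambda(s)\zeta$ has variance $v(s)$. Bound $h(Y|\hat s)$ using the reference density $\mathcal N(\sqrt mf(\hat s),v(\hat s))$, and subtract $h(Y|s,\hat s)=\frac12\E\ln(2\pi e(1-\tau^2))$. The information is then at most $\frac12\E\ln\frac{v}{1-\tau^2}+o(1)$, and
\begin{align*}
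\frac v{1-\tau^2}=\max\{1,\lambda^2\}\Big(1+\frac{(\mu-\tau)^2}{1-\tau^2}\Big)\le(1+\epsilon)\max\{1,\lambda^2\}.
\end{align*}
Let $m\to\infty$, then $S_0\to\infty$ and $\epsilon\to0$. This gives $\limsup C_P\le\Phi(c)$.

\emph{3) Achievability.} By continuity and Fatou's lemma, the supremum in \eqref{Phi} may be restricted to random profiles $\mb p^0$ with finitely many values and positive entries. Let $Q=\mb p^0$, and let $\mb q^0$, $s^0$, and $\lambda^0$ be the corresponding values of $\mb q$, $s$, and $\lambda$. If $\lambda^0\le1$, send $\mb p^0$. Otherwise keep $S$ fixed, take $V$ uniform on $[-B,B]$, and set
\begin{align*}
q_l=q_l^0+\frac{Vd_l}{\sqrt m},\qquad d_l=\frac{\rho_l(\alpha_l-\bar\alpha)}{c\,\sigma_\alpha}.
\end{align*}
Since $\sum_ld_l=0$ and $\E V=0$, this is a valid profile for large $m$, with the same average power. We have $\sum_l\alpha_ld_l=\kappa$, and the vector $(kd_l/\sqrt{mL_l})_l$ has norm tending to one. By Lemma~\ref{lemcont}(a), the rate for this value of $Q$ tends to
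\begin{align*}
I(V;\lambda^0V+\nu)-I(V;V+\zeta)=h(\lambda^0V+\nu)-h(V+\zeta).
\end{align*}
The first entropy is at least $\ln(2B\lambda^0)$, and the second is $\ln(2B)+o(1)$ as $B\to\infty$. Averaging over $Q$ gives $\liminf C_P\ge\Phi(c)$.

Finally, the ratio $\sum_lb_lp_l/(1+\sum_la_lp_l)$ has supremum $1/\min_l\alpha_l$. Any single profile can be used with positive probability at any $P>0$, and with probability one for large $P$. This proves the last two assertions of the theorem.

\end{appendices}

\end{document}
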